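\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bs}{\backslash}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}

\begin{document}
\title[Orbits on real flag manifolds]
{A short proof of orbit finiteness on real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected Lie subgroup of a real semi-simple group $G$ with an open
orbit on $G/P$, where $P$ is minimal parabolic, has only finitely many
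orbits there. We give a short proof of this theorem, which was
conjectured by Matsuki. The proof uses no classification and no theory of
algebraic groups, and it yields an explicit bound for the number of orbits.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a connected real semi-simple Lie group, $P$ is a minimal
parabolic subgroup, and $H\subset G$ is a connected Lie subgroup, not
necessarily closed. Let $\ell$ be the length of the longest element in the
Weyl group of the restricted roots of $G$.

\begin{theorem}\label{main}
If $H$ has an open orbit on $G/P$, then $H\bs G/P$ is finite.
More precisely, it has at most $4^\ell$ elements.
\end{theorem}

The bound is attained for $G=\SL(2,\R)^\ell$ and $H$ the group of positive
diagonal matrices.

For complex algebraic groups the finiteness is due to Brion \cite{Brion}
and Vinberg \cite{Vinberg}. Matsuki \cite{Matsuki} conjectured it for real
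groups and reduced it to real rank one. That case can be settled with
Kimelfeld's classification \cite{Kimelfeld}; see also Bien \cite{Bien}.
(For these two papers we rely on the accounts in \cite{KS} and \cite{KZ}.)
Kr\"otz and Schlichtkrull \cite{KS} gave a complete proof for closed $H$.
In rank one they treat non-reductive subgroups by a theorem of Borel and
Tits. For reductive subgroups they use the orbit theory of symmetric
subgroups, tables of symmetric and of reductive subalgebras, and
computations in $\mathfrak{sp}(1,n)$ and $\mathfrak f_4$. Knop and Zhgoon
\cite{KZ} proved a version for algebraic actions over perfect fields. Their
rank one argument is free of classification, but it rests on Kempf's
instability theory, Rosenlicht quotients and blow-ups.

We keep Matsuki's reduction, which is proved in Section \ref{reduction}.
Our contribution is a direct proof of the rank one case, in the following
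form.

\begin{theorem}\label{rank one}
If $G$ has real rank one and $H$ has an open orbit on $G/P$, then $H$ has
at most four orbits on $G/P$.
\end{theorem}

The idea is as follows. A divergent sequence in $H$ has an attracting point
$x$ and a repelling point $y$ on the sphere $G/P$. Letting the sequence act
on the Lie algebra of $H$, we find a unipotent subgroup of $H$ which fixes
$y$ and has dimension at least $\dim Hx$. This forces $Hx\cup\{y\}$ to be
closed, with at most three complementary components
(Lemma \ref{key}). For a suitable sequence, each of these components lies
in an open orbit. No structure theory of $H$ is needed. About $G$ we use
only the $KAK$, Bruhat and Langlands decompositions, as found in
\cite[Ch.~VII]{Knapp}.

Several ingredients are classical. Attracting and repelling points, and the
limit set arguments of Lemma \ref{limit set}, come from the theory of
hyperbolic isometries and convergence groups \cite{CG,GM}. Degenerating a
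subalgebra to produce unipotent elements is in the spirit of
\cite{Brion,Vinberg}. For $H\subset P$, the bound four was obtained in
\cite[Lemma 3.2]{KS}, also by passing to a quotient of the nilradical.
None of these results is assumed below.

\section{Reduction to real rank one}\label{reduction}

Put $X=G/P$, a compact connected manifold. The center of $G$ acts trivially
on $X$, so from now on we take $G$ to have trivial center. For $x=gP$ let
$\pf_x=\Ad(g)\pf$ be the Lie algebra of its stabilizer. An orbit $Hx$ is a
connected manifold $H/H_x$ of dimension $\dim\hf-\dim(\hf\cap\pf_x)$,
immersed in $X$. It is open if $\hf+\pf_x=\gf$, and otherwise it has
measure zero.

In this section we deduce Theorem \ref{main} from Theorem \ref{rank one},
following \cite{Matsuki} and \cite[\S2]{KS}. For a simple restricted root
$\alpha$, let $P_\alpha=P\cup Ps_\alpha P$ be the corresponding parabolic
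subgroup and $\pi_\alpha\colon X\to G/P_\alpha$ the projection. By the
Langlands decomposition, $P_\alpha/P$ is the flag manifold of a connected
semi-simple group $L$ of real rank one, and the identity component of
$P_\alpha$ acts on it through a homomorphism to $L$. (Here $L$ is the
adjoint group of $\pf_\alpha$ modulo its radical.) By translation, the same
holds for each fiber of $\pi_\alpha$ and its stabilizer in $G$.

\begin{lemma}\label{step}
Assume Theorem \ref{rank one}. If $Y\subset X$ is open and is a union of
$m$ orbits of $H$, then $\pi_\alpha^{-1}(\pi_\alpha(Y))$ is open and is a
union of at most $4m$ orbits.
\end{lemma}

\begin{proof}
The set is clearly open, and it is the union of $m$ sets $HF$, where $F$ is
a fiber of $\pi_\alpha$ meeting $Y$. It suffices to show that such a fiber
meets at most four orbits.

Let $H_F$ be the stabilizer of $F$ in $H$. An element of $H$ which moves
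one point of $F$ into $F$ belongs to $H_F$. Hence the non-empty open subset
$Y\cap F$ of $F$ is a finite union of $H_F$-orbits, and so a countable
union of orbits of the identity component $H_F^\circ$. These cannot all
have measure zero in $F$, so one of them is open. By Theorem
\ref{rank one}, applied to the image of $H_F^\circ$ in $L$, there are at
most four $H_F^\circ$-orbits on $F$.
\end{proof}

Let $s_{\alpha_1}\cdots s_{\alpha_\ell}$ be a reduced expression for the
longest element of the Weyl group. Every element of the Weyl group is given
by a subword, so the Bruhat decomposition implies
$G=P_{\alpha_1}\cdots P_{\alpha_\ell}$. Start from an open orbit $HgP/P$
and apply Lemma \ref{step} to $\alpha_1,\dots,\alpha_\ell$ in turn. We find
that
$$X=HgP_{\alpha_1}\cdots P_{\alpha_\ell}/P$$
consists of at most $4^\ell$ orbits. It remains to prove Theorem
\ref{rank one}.

\section{Divergent sequences in real rank one}

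For the rest of the paper $G$ has real rank one. Let $G=KAN$ be an Iwasawa
decomposition with $P=MAN$; the group $K$ is compact. Let
$\bar\pf=\mf+\af+\bar\nf$ be the opposite parabolic subalgebra, and let
$o,\bar o\in X$ be the points with $\pf_o=\pf$ and $\pf_{\bar o}=\bar\pf$.
Choose $E\in\af$ such that the eigenvalues of $\ad E$ on $\nf$ are $\ge1$,
and a Euclidean norm on $\gf$ for which $\ad E$ is symmetric. With
$a_t=\exp(tE)$ we have $G=K\{a_t\mid t\ge0\}K$.

For $x=gP$ put $\nf_x=\Ad(g)\nf$ and $N_x=\exp\nf_x$. The exponential map
$\nf_x\to N_x$ is a diffeomorphism, and the Bruhat decomposition says that
\begin{equation}\label{Bruhat}
\text{$N_x$ fixes $x$ and acts simply transitively on $X\setminus\{x\}$.}
\end{equation}
Limit points of subspaces of $\gf$ are taken in the Grassmannian.

\begin{lemma}\label{poles}
Let $(g_j)$ be a sequence in $G$ with no convergent subsequence. After
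passing to a subsequence, there are points $x,y\in X$, possibly equal, with
the following properties.
\begin{enumerate}
\item If $V\subset\gf$ is a subspace with $V\cap\pf_y=0$, then every limit
point of $\Ad(g_j)V$ is contained in $\nf_x$.
\item $g_jz\to x$ for every $z\ne y$.
\item Both statements remain true when $g_j$ is replaced by $g_j^{-1}$ and
the points $x$ and $y$ are interchanged.
\end{enumerate}
\end{lemma}

When (1)--(3) hold, we say that $(g_j)$ has \emph{poles} $(x,y)$.

\begin{proof}
Write $g_j=k_ja_{t_j}l_j$ with $k_j,l_j\in K$ and $t_j\ge0$. Then
$t_j\to\infty$, and we may assume that $k_j\to k$ and $l_j\to l$. Put
$x=ko$ and $y=l^{-1}\bar o$.

(1) Write $v=v'+v''$ according to $\gf=\nf\oplus\bar\pf$. By hypothesis
$\Ad(l)V\cap\bar\pf=0$. Since the unit sphere of $V$ is compact, there is a
constant $c$ such that, for all large $j$,
$$\|v''\|\le c\,\|v'\|\qquad (v\in\Ad(l_j)V).$$
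For $t\ge 0$ the map $\Ad(a_t)$ preserves both summands. It stretches $\nf$
by a factor of at least $e^t$ and does not increase lengths in $\bar\pf$.
Hence
$$\|v''\|\le c\,e^{-t_j}\|v'\|\qquad (v\in\Ad(a_{t_j}l_j)V).$$
So the limit points of $\Ad(a_{t_j}l_j)V$ lie in $\nf$, and those of
$\Ad(g_j)V$ lie in $\Ad(k)\nf=\nf_x$.

(2) By \eqref{Bruhat} we have $\nf_z\cap\pf_y=0$, so (1) applies to
$V=\nf_z$. If $w$ is a limit point of $g_jz$, it gives $\nf_w\subset\nf_x$.
Then $N_w$ fixes $x$, and $w=x$ by \eqref{Bruhat}.

(3) Argue in the same way with $g_j^{-1}=l_j^{-1}a_{-t_j}k_j^{-1}$ and the
decomposition $\gf=\bar\nf\oplus\pf$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{key}
Suppose that a sequence $(h_j)$ in $H$ has poles $(x,y)$. Then
$C=Hx\cup\{y\}$ is closed in $X$. Its complement has at most three
connected components, and at most two if $y\notin Hx$.
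\end{lemma}

\begin{proof}
Let $V$ be a linear complement to $\hf\cap\pf_x$ in $\hf$, so that
$V\cap\pf_x=0$ and $\dim V=\dim Hx$. The subspaces $\Ad(h_j^{-1})V$ lie in
$\hf$, and they have a limit point because the Grassmannian is compact. By
Lemma \ref{poles}(3) this limit point lies in $\hf\cap\nf_y$. Thus
$U=\exp(\hf\cap\nf_y)$, which is a closed connected subgroup of $N_y$
contained in $H$, satisfies
$$\dim U\ge\dim Hx.$$

Give $Hx$ the manifold topology of $H/H_x$. By \eqref{Bruhat}, $U$ acts
freely on $Hx\setminus\{y\}$. By the inequality, its orbits there are open,
so they are the components of $Hx\setminus\{y\}$. Let $r$ be their number.
Since $Hx$ is a connected manifold, $r\le2$, and $r=1$ if $y\notin Hx$.

We return to the topology of $X$. By \eqref{Bruhat}, the $U$-orbits in
$X\setminus\{y\}$ are the fibers of a bundle
$$X\setminus\{y\}\simeq N_y\longrightarrow U\bs N_y$$
with connected fibers over a connected manifold. We have shown that
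$X\setminus C$ is the preimage of the complement of $r$ points. Hence it is
open and has at most $r+1$ components.
\end{proof}

\noindent{\it Example.}
Let $G=\SO_0(1,n)$ and $H=\SO_0(1,p)\times\SO(n-p)$ with $2\le p<n$. Then
$X\setminus\{y\}\simeq\R^{n-1}$, the group $U$ consists of the translations
along a subspace $\R^{p-1}$, and $C$ is the sphere $\R^{p-1}\cup\{y\}$.

\section{The limit set}

Let $\Lambda$ be the set of all $x\in X$ such that some sequence in $H$ has
poles $(x,y)$ for some $y$.

\begin{lemma}\label{limit set}
\leavevmode
\begin{enumerate}
\item If $O$ is an open $H$-orbit, then $\overline O\subset O\cup\Lambda$.
\item If $\Lambda\ne\emptyset$, then some sequence in $H$ has poles $(x,y)$
with $\Lambda\subset Hx\cup\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w\in\overline O\setminus O$ and $z\in O$, and choose $h_j\in H$
with $h_jz\to w$. The points $h_j^{-1}w$ stay outside the neighborhood $O$
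of $z$, so
\begin{equation}\label{away}
\text{no subsequence of $h_j^{-1}w$ converges to $z$.}
\end{equation}
A subsequence $h_j\to g$ in $G$ would give $h_j^{-1}w\to g^{-1}w=z$,
contrary to \eqref{away}. By Lemma \ref{poles} we may therefore assume that
$(h_j)$ has poles $(x,y)$. Suppose that $w\neq x$. Then $z=y$, since
otherwise $h_jz\to x$. But then $h_j^{-1}w\to y=z$, again contrary to
\eqref{away}. Hence $w=x\in\Lambda$.

(2) Suppose first that $H$ fixes every point of $\Lambda$, and take any
sequence $(h_j)$ in $H$ with poles $(x,y)$. For $z\in\Lambda\setminus\{y\}$
we have $z=h_jz\to x$. Thus $\Lambda\subset\{x,y\}$.

Otherwise there is a sequence in $H$ with poles $(x,y)$ such that $Hx$ has
more than one point. Let $x'\in\Lambda$, and let $(h_j')$ be a sequence in
$H$ with poles $(x',y')$. Choose $z\in Hx$ with $z\ne y'$. Then
$h_j'z\to x'$, so $x'$ lies in the closure of $Hx$. By Lemma \ref{key} this
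closure is contained in $Hx\cup\{y\}$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{rank one}}
If $\Lambda=\emptyset$, then the given open orbit is closed by Lemma
\ref{limit set}(1), and so it is all of $X$. Otherwise choose $(x,y)$ as in
Lemma \ref{limit set}(2), so that the closed set $C=Hx\cup\{y\}$ contains
$\Lambda$.

The condition $\hf+\Ad(g)\pf\ne\gf$ is the vanishing of certain minors,
which are real analytic functions of $g$. By hypothesis they do not all
vanish identically on the connected group $G$. Hence the union of the open
orbits is dense in $X$. Each component $D$ of $X\setminus C$ is open, and
therefore meets an open orbit $O$. As $D\cap\Lambda=\emptyset$, Lemma
\ref{limit set}(1) shows that $O\cap D$ is closed as well as open in $D$.
Thus $D\subset O$.

Now count with Lemma \ref{key}. If $y\in Hx$, then $C$ is one orbit and
$X\setminus C$ is covered by at most three. If $y\notin Hx$, then $C$ is
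covered by two orbits and $X\setminus C$ by at most two. In either case
there are at most four orbits.\qed

\subsection{Proof of Theorem \ref{main}}
This follows from Theorem \ref{rank one} by Section \ref{reduction}.\qed

\begin{thebibliography}{99}

\bibitem{Bien} F.~Bien, \emph{Orbits, multiplicities and differential
operators}, Contemp. Math. \textbf{145} (1993), 199--227.

\bibitem{Brion} M.~Brion, \emph{Quelques propri\'et\'es des espaces
homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986), 191--198.

\bibitem{CG} S.~S.~Chen and L.~Greenberg, \emph{Hyperbolic spaces}, in:
Contributions to Analysis, Academic Press, 1974, 49--87.

\bibitem{GM} F.~W.~Gehring and G.~J.~Martin, \emph{Discrete quasiconformal
groups I}, Proc. London Math. Soc. (3) \textbf{55} (1987), 331--358.

\bibitem{Kimelfeld} B.~Kimelfeld, \emph{Homogeneous domains on flag
manifolds}, J. Math. Anal. Appl. \textbf{121} (1987), 506--588.

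\bibitem{Knapp} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction},
2nd ed., Progr. Math. \textbf{140}, Birkh\"auser, 2002.

\bibitem{KZ} F.~Knop and V.~S.~Zhgoon, \emph{Complexity of actions over
perfect fields}, arXiv:2006.11659.

\bibitem{KS} B.~Kr\"otz and H.~Schlichtkrull, \emph{Finite orbit
decomposition of real flag manifolds}, J. Eur. Math. Soc. \textbf{18}
(2016), 1391--1403.

\bibitem{Matsuki} T.~Matsuki, \emph{Orbits on flag manifolds}, Proc.
Internat. Congress of Mathematicians (Kyoto, 1990), Vol.~II, 1991,
807--813.

\bibitem{Vinberg} E.~B.~Vinberg, \emph{Complexity of actions of reductive
groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\end{thebibliography}
\end{document}
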